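\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[subsection]{Remarks}
\numberwithin{equation}{subsection}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\cc}{\mathfrak c}
\newcommand{\lsl}{\mathfrak{sl}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\ot}{\otimes}
\newcommand{\an}{^{\rm an}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\GL}{GL}

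\begin{document}

\title[Elementary equivalence of Kac--Moody algebras]{On elementary
equivalence of Kac--Moody and extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The first-order theory of a finite-dimensional split simple Lie algebra
remembers exactly two things: the Dynkin diagram and the first-order theory of
the ground field. This is a model answer to the problem, going back to Tarski
and Malcev, of classifying algebraic structures up to elementary equivalence.

For untwisted affine Kac--Moody groups the problem has been studied by Morita
and Plotkin. We treat all indecomposable infinite-dimensional Kac--Moody
algebras in characteristic zero. Up to the choice of the field, each of them is
singled out among finitely generated Lie algebras by one sentence, and its theory
retains precisely the weak second-order theory of the field. One sentence also
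suffices for every finitely presented simple complex Lie algebra of infinite
dimension with a finite-dimensional toral subalgebra of finite multiplicities.
For complex extended affine Lie algebras the root system and the centreless core
are elementary invariants, but in nullity at least two the algebra itself need
not be determined.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\g$ be a finite-dimensional split simple Lie algebra over a field $k$ of
characteristic $0$. We forget the scalars and regard $\g$ as a Lie ring. A second
such algebra $\g'$, over a field $k'$, is \emph{elementarily equivalent} to $\g$,
written $\g\equiv\g'$, if both satisfy the same first-order sentences. This happens
exactly when the Dynkin diagrams agree and $k\equiv k'$. The statement is the
counterpart of Malcev's theorem on linear groups \cite{Ma}, and it holds because
$k$ and $\g$ can be interpreted in one another (see \cite{My2} for
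finite-dimensional algebras in general).

We consider the same question in infinite dimension: which Lie algebras are
elementarily equivalent to a given Kac--Moody algebra? This is an instance of the
elementary classification problem of Tarski and Malcev, as recorded in
\cite[\S1]{MP} and \cite[\S2]{Pl}. Because of ultrapowers, one has to bound the
size of the competitors. We call a Lie algebra $M$ over a field $F$ \emph{small}
if it is finitely generated or if $\dim_FM<|F|$. Thus every complex Lie algebra of
countable dimension is small.

The closest earlier work concerns the untwisted affine case, and groups rather than
algebras. Morita and Plotkin \cite{MP} show, outside of small rank, that
elementarily equivalent untwisted affine Kac--Moody groups have the same Cartan
matrix and elementarily equivalent fields, and that the converse fails. Their
proof goes through the ring $k[t^{\pm1}]$. For Lie algebras, free algebras have
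received most of the attention. Their theories are unstable \cite{Bd} and, in
characteristic $0$, undecidable \cite{KM2}. Complete classifications are known for
polynomial rings \cite{Bv} and free associative algebras \cite{KM1}. In both cases
the invariant attached to the field is its \emph{weak second-order} theory, in which
one may quantify over finite sets. We write $k\equiv_wk'$ if these theories agree.

In indefinite type there is no coordinate ring to appeal to, and the root
multiplicities are unbounded. We know of no earlier result on the elementary
classification of these algebras. Our first theorem covers all types at once. We
denote by $\g_k(A)$ the Kac--Moody algebra of $A$ over $k$.

\begin{theorem}\label{thmA}
Let $A$ be an indecomposable generalized Cartan matrix which is not of finite type.
\begin{enumerate}[\rm (a)]
\item There is a sentence $\varphi_A$ of the language of Lie rings with the
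following property. A small Lie algebra $M$ over a field $F$ satisfies $\varphi_A$ if
and only if $F$ has characteristic $0$ and $M$ is isomorphic as an $F$-algebra to
$\g_K(A)$ for an algebraic extension $K$ of $F$.
\item Let $B$ be an indecomposable generalized Cartan matrix, and let $k,k'$ be
fields of characteristic $0$. Then
\[
\g_k(A)\equiv\g_{k'}(B)\iff \g_{k'}(A)\simeq\g_{k'}(B)\ \text{ and }\ k\equiv_wk'.
\]
For symmetrizable matrices the first condition means that $A$ and $B$ agree up to
a permutation of the indices.
\end{enumerate}
\end{theorem}

For example $\g_{\overline\Q}(A)\not\equiv\g_\C(A)$, although
$\overline\Q\equiv\C$. Part (a) is the analogue for Lie algebras of quasi-finite
axiomatizability of groups \cite{Ni}. Its proof uses neither the Weyl group nor an
invariant form, and it gives the following as well. A \emph{Galois conjugate} of a
complex Lie algebra is its base change along an automorphism of $\C$.

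\begin{theorem}\label{thmB}
Let $L$ be an infinite-dimensional complex Lie algebra. Assume that
\begin{enumerate}[\rm (i)]
\item $L$ is simple, finitely presented, and has a finite-dimensional toral
subalgebra with finite-dimensional weight spaces, or
\item $L$ is a graded-simple $\Z$-graded Lie algebra of finite growth, or the
Virasoro algebra.
\end{enumerate}
Then there is a sentence of the language of Lie rings which holds in a small complex
Lie algebra if and only if that algebra is isomorphic to a Galois conjugate of $L$. In
case {\rm (ii)} all Galois conjugates are isomorphic to $L$.
\end{theorem}

The affine algebras are the extended affine Lie algebras (EALAs) of nullity $1$
\cite{ABGP}. In every higher nullity this rigidity breaks down, although the principal
invariants survive.

\begin{theorem}\label{thmC}
{\rm (a)} Let $E$ be a complex EALA of positive nullity, and let $M\equiv E$ be a
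small complex Lie algebra. Then $M$ is an EALA. For any EALA structure on $M$, the
root system is isomorphic to that of $E$ and the centreless core is isomorphic to a
Galois conjugate of that of $E$.

{\rm (b)} For every $n\ge2$ there are continuum many complex EALAs of nullity $n$
which are elementarily equivalent and pairwise non-isomorphic as Lie rings.
\end{theorem}

Here is the idea of the proofs. The projections of a Lie algebra onto its root spaces
are first-order definable, so a single element can store one vector in each of
finitely many root spaces. To speak about Lie polynomials one must also store long
lists of vectors from the \emph{same} root space. We do this by bracketing them with
suitable elements of very distant weights. First-order logic thereby acquires the
strength of weak second-order logic, that is, the algebra is \emph{rich} in the sense of
\cite{KMS}. In another model the stored lists could be infinite, and we
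exclude this for small models by finitely many axioms. The outcome is the Transfer
Theorem~\ref{transfer}, from which the positive results follow. Conjugacy of Cartan
subalgebras \cite{PK,CNPY,CNP} is used to pass from algebras to matrices and
root systems, and to separate the algebras in Theorem~\ref{thmC}(b).

\medskip
{\bf Notation}: The fields $k$, $k'$, $k_0$ have characteristic $0$, while $F$ and
$K$ are arbitrary. For a Lie ring $M$ we write $Z=Z(M)$ for its centre, $M'=[M,M]$,
and $\Cent(X)$ for the centralizer of a subset $X$.

\section{Some general results}

We collect here the facts which do not involve root spaces.

\subsection{Languages}\label{lang}
A Lie algebra $M$ over $K$ can be viewed as a Lie ring, or as a two-sorted
structure $(K,M)$ which includes the field and the scalar multiplication. The symbol
$\equiv$ between Lie algebras always refers to Lie rings. \emph{Weak second-order}
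(wso) formulas for $(K,M)$ may in addition quantify over finite subsets of
$K^a\times M^b$, for all $a,b$. We write $\equiv_w$ for equivalence in this logic,
both for two-sorted structures and for fields.

A field has characteristic $0$ if and only if no finite set containing $0$ is
closed under $\la\mapsto\la+1$. In that case $\nu\in\N$ if and only if some finite
set contains $0$ and, with each $\la\ne\nu$, also $\la+1$. Thus $\N$ is wso
definable. So are all recursively enumerable relations on $\N$, finite sequences,
and operations defined by recursion along a finite sequence, such as finite sums.
We will use this freely.

\subsection{Recursive presentations}
Let $k_0$ be a finitely generated field. A Lie $k_0$-algebra $L_0$ is
\emph{recursively presented} if it has a finite generating tuple whose relations
form a recursively enumerable set. Here the relations are the nonassociative
polynomials over $k_0$ that vanish on the tuple. Finitely presented algebras are
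examples, and so are finitely generated algebras with solvable word problem.

\begin{lemma}\label{rec}
Let $L_0$ be recursively presented over $k_0$.

{\rm (a)} There is a wso sentence whose models are, up to isomorphism, exactly the
structures $(K,L_0\ot_\iota K)$, where $\iota\colon k_0\to K$ is a field embedding.

{\rm (b)} If $k_0=\Q$ and $k\equiv_wk'$, then $L_0\ot k\equiv L_0\ot k'$.
\end{lemma}

\begin{proof}
Write $k_0=\Q(c)$ for a finite tuple $c$, and let $K$ have characteristic $0$. The
embeddings $\iota$ correspond to the tuples $c'$ in $K$ which annihilate the same
rational polynomials as $c$. These polynomials form a recursive set. Hence the
condition on $c'$ is wso, and $\iota$ is wso definable from $c'$.

A nonassociative polynomial over $K$ is a finite table of coefficients, indexed by
the G\"odel numbers of monomials. The algebra operations on such tables are wso
definable. So is the $K$-span $J_\iota$ of the images of the relations of $L_0$, and
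the quotient by $J_\iota$ is $L_0\ot_\iota K$. For $k_0=\Q$ this translates each
sentence about the Lie ring $L_0\ot K$ into a wso sentence about $K$, independently
of $K$. This proves (b).

The value of a polynomial at a tuple $a$ in a Lie $K$-algebra $M$ is wso definable, by
means of the finite table of values of its submonomials and partial sums. The
sentence in (a) says that $K$ has characteristic $0$ and that, for some $c'$ and $a$,
evaluation at $a$ is surjective with kernel $J_\iota$.
\end{proof}

\subsection{Recovering the scalars}\label{scal}
We use a variant of Myasnikov's maximal ring of scalars (\cite{My1}, see also
\cite[\S2]{KM2}). Let $M$ be a Lie ring, and let $\pi\colon M'\to M/Z$ be the
canonical map. We view the bracket as a map $M/Z\times M/Z\to M'$. Let $P(M)$ be the
ring of pairs $(\chi,\chi')$ of additive endomorphisms of $M/Z$ and $M'$ such that
\[
[\chi x,y]=[x,\chi y]=\chi'[x,y]\qquad\text{and}\qquad \chi\pi=\pi\chi'.
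\]
Let $K(M)\subset P(M)$ consist of $0$, $-1$ and all units $u$ for which $u+1$ is
also a unit. If $M$ is a nonabelian Lie algebra over a field $F$, then $F$ embeds in
$P(M)$ and its image lies in $K(M)$.

A \emph{frame} of $M$ is a tuple $(a_1,\dots,a_n)$ with centralizer $Z$ such that
every bracket lies in $\sum_i[a_i,M]$. This is a first-order condition, and it
implies $M'=\sum_i[a_i,M]$. An element of $P(M)$ is then determined by the classes
$b_i=\chi a_i$ through the rules
\[
[\chi x,a_i]=[x,b_i]\quad(1\le i\le n),\qquad
\chi'\Big(\sum_i[a_i,y_i]\Big)=\sum_i[b_i,y_i].
\]
The tuples $(b_i)$ for which these rules define an element of $P(M)$ form a
definable set. Hence $P(M)$, its subset $K(M)$, and their actions on $M/Z$ and $M'$ are
interpretable in $M$ from a frame, by formulas depending only on $n$.

We call a nonabelian Lie $K$-algebra $M$ \emph{taut of type $(n,s)$} if it has a
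frame of length $n$, $Z\subset M'$, $\dim_KM/M'=s<\infty$, and $K(M)=K$.

\begin{proposition}\label{ring}
Fix $(n,s)$. To every first-order two-sorted sentence $\varphi$ one can effectively
attach a sentence $\varphi^\circ$ of the language of Lie rings, so that the following
hold.
\begin{enumerate}[\rm (a)]
\item If $M$ is taut of type $(n,s)$ over $K$, then $M\models\varphi^\circ$ if and
only if $(K,M)\models\varphi$.
\item If a Lie $F$-algebra $M$ satisfies some $\varphi^\circ$, then $K=K(M)$ is an
extension field of $F$. Moreover, the $F$-structure of $M$ extends to a $K$-structure for
which $M$ is taut of type $(n,s)$.
\item Taut Lie algebras which are isomorphic as Lie rings are isomorphic as
two-sorted structures.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that a Lie ring $M$ has a frame of length $n$, that $K=K(M)$ is a subfield
of $P(M)$, and that $Z\subset M'$. Suppose also that $v_1,\dots,v_s\in M/Z$ form a
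$K$-basis of a complement $V$ of $\pi(M')$. Put $M^\natural=M'\oplus K^s$, and define
\[
\rho(x,\la)=\pi x+\sum_i\la_iv_i\in M/Z,\qquad [p,q]=\big([\rho p,\rho q],0\big).
\]
Then $M^\natural$ is a $K$-algebra interpreted in $M$. The sentence $\varphi^\circ$
says that there exist data as above for which $(K,M^\natural)\models\varphi$.

Let $M$ be an $F$-algebra with such data. Choose an $F$-linear section
$\epsilon\colon V\to M$ of the projection $M\to M/Z$. The map
\[
M^\natural\to M,\qquad (x,\la)\mapsto x+\epsilon\Big(\sum_i\la_iv_i\Big)
\]
is an $F$-linear bijection which lifts $\rho$. It therefore preserves brackets.
Transport the $K$-structure along it. Since $\rho$ is $K$-linear and surjective, the
new structure induces the given actions of $K(M)$ on $M'$ and $M/Z$. This proves (b).

If $M$ is already taut over $F$, then $K=F$, and the same map shows that
$(K,M^\natural)\simeq(F,M)$ for every choice of the data. This gives (a). It also
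gives (c), because $M^\natural$ is built from the Lie ring alone.
\end{proof}

\section{Review: Kac--Moody algebras and EALAs}

\subsection{Kac--Moody algebras}\label{km}
We follow \cite[Ch.~1]{Kac}, whose arguments are valid over $k$. Let $A$ be an
indecomposable generalized Cartan matrix. The algebra $\g=\g_k(A)=\g_\Q(A)\ot k$ is
generated by a finite-dimensional self-centralizing toral subalgebra $\h$ and
elements $e_i,f_i$. Its root spaces are finite-dimensional, and there are infinitely
many roots unless $A$ has finite type. We need the following facts
\cite[Lemma~1.5, Propositions~1.6 and 1.7]{Kac}.
\begin{itemize}
\item[(K1)] A vector of positive (negative) weight which commutes with all $f_i$
(all $e_i$) is zero.
\item[(K2)] The centre $\cc$ lies in $\h\cap\g'$. Every ideal of $\g$ contains $\g'$
or is contained in $\cc$.
\end{itemize}
By (K1) and induction on the height, $\g_\Q(A)$ has solvable word problem.

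For symmetrizable $A$ and $B$, the conjugacy theorem of Peterson and Kac \cite{PK}
shows that $\g_\C(A)\simeq\g_\C(B)$ only if $A$ and $B$ agree up to a permutation. The same
holds over $k$. Indeed, an isomorphism is defined over a finitely generated subfield, and
such a field embeds in $\C$.

\subsection{Algebras of finite growth}\label{mathieu}
By Mathieu's theorem \cite{Mt}, an infinite-dimensional graded-simple $\Z$-graded complex
Lie algebra of finite growth is one of the following: a loop algebra $\g'/\cc$ with
$A$ affine, the Witt algebra $\Der\C[t^{\pm1}]$, or an algebra of polynomial vector
fields of Cartan type $W$, $S$, $H$ or $K$. All of these, and the Virasoro algebra, come from
finitely generated $\Q$-algebras with solvable word problem. The Witt and Cartan type
algebras are central simple over every $k$.

A complex loop algebra is perfect and centreless, and its homogeneous spaces have bounded
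dimension. Its centroid is $\C[t^{\pm1}]$ with $t$ homogeneous of some degree $e>0$
\cite{BN}. As a module over the centroid it has a finite homogeneous basis.

\subsection{Extended affine Lie algebras}\label{eala}
We work over $\C$ and use the definition in \cite[2.3]{CNPY}. An EALA is a Lie algebra $E$
with a nondegenerate invariant symmetric form and a nonzero finite-dimensional
self-centralizing toral subalgebra $H$, subject to four axioms. Let $\Psi\subset H^*$ be the
set of weights and $\Psi\an$ the set of non-isotropic ones. The \emph{core} $E_c$ is the
subalgebra generated by the $E_\al$, $\al\in\Psi\an$. The axioms are:
\begin{itemize}
\item $\ad x$ is locally nilpotent for $x\in E_\al$ and $\al\in\Psi\an$;
\item $\Psi\an$ is connected under non-orthogonality;
\item the centralizer of $E_c$ lies in $E_c$;
\item the isotropic roots generate a free abelian group of finite rank.
\end{itemize}
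This rank is the \emph{nullity}, and $E_{cc}=E_c/Z(E_c)$ is the \emph{centreless
core}. By an isomorphism of root systems we mean an isomorphism of the abelian groups
they generate which matches the sets $\Psi$ and $\Psi\an$. We will use the following.
\begin{itemize}
\item[(E1)] The set $\Psi\an$ generates a free abelian group of finite rank which
contains $\Psi$. Both sets are finite unions of cosets of a subgroup, and they are infinite in
positive nullity. The root spaces have bounded dimension \cite{AABGP,N1,N2}.
\item[(E2)] $E_{cc}$ is finitely generated \cite{N1}. It is either a multiloop
algebra, hence a subalgebra of $\mathfrak s\ot\C[z_1^{\pm1},\dots,z_n^{\pm1}]$ with
$\mathfrak s$ finite-dimensional simple, or $\lsl_l(\C_q)$ for a quantum torus $\C_q$
(see \cite[2.2]{CNPY} and the references there).
\item[(E3)] All EALA structures on $E$ have the same core, and for given $H$ the set
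$\Psi\an$ does not depend on the form \cite[Corollaries~3.2 and 3.3]{CNPY}. The
subalgebras $H$ of any two such structures are conjugate under an automorphism of
$E$. This is \cite[Theorem~7.6]{CNPY} if $E_{cc}$ is a finitely generated module over
its centroid, and the main result of \cite{CNP} otherwise.
\end{itemize}

\subsection{Toroidal examples}\label{tor}
Let $R=k[t_1^{\pm1},\dots,t_n^{\pm1}]$. For a homomorphism $\theta\colon\Z^n\to k$ define
the derivation $\partial_\theta$ by $\partial_\theta t^\xi=\theta(\xi)t^\xi$, and put
\[
\mathcal S^\xi=\{t^\xi\partial_\theta:\theta(\xi)=0\},\qquad
\mathcal S=\textstyle\bigoplus_{\xi\in\Z^n}\mathcal S^\xi.
\]
Let $D$ be a graded subalgebra of $\mathcal S$ containing $\mathcal S^0$, and let $C$ be its
graded dual. Give $\lsl_2\ot R$ the invariant form obtained from the Killing form and the
constant term. The cocycle $(x,y)\mapsto\big(d\mapsto(dx\,|\,y)\big)$ defines a central
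extension of $\lsl_2\ot R$ by $C$, on which $D$ acts. Put
\[
E(D)=\big((\lsl_2\ot R)\oplus C\big)\rtimes D .
\]
For $k=\C$ this is an EALA of nullity $n$, with $\Z^n$ as its set of isotropic roots. Its core is
$(\lsl_2\ot R)\oplus C$, and the centre of the core is $C$ (\cite[Theorem~6]{N2}, or
\cite[2.7, 2.8]{CNPY}).

\section{Dispersed Lie algebras}

We now isolate the property on which our method rests, and check it in the cases
of interest.

\subsection{Definition}\label{disp}
Let $M$ be a Lie $K$-algebra. Let $d_1,\dots,d_r$ be $K$-linear derivations of $M$
which are first-order definable in $(K,M)$ with parameters. The basic example is
$d_i=\ad h_i$. For $\al\in K^r$ put
\[
M_\al=\{x:d_ix=\al_ix\text{ for all }i\},\qquad M^\al=\sum_i(d_i-\al_i)M,
\]
and let $\Delta=\{\al:M_\al\ne0\}$. Note that $[M_\al,M_\be]\subset M_{\al+\be}$, and that
$M_\be\subset M^\al$ for $\be\ne\al$. We say that the $d_i$ \emph{disperse} $M$, with bound
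$m\in\N$, if
\begin{itemize}
\item[(D1)] $M=\bigoplus_\al M_\al$ and $\Delta$ is infinite;
\item[(D2)] whenever $\dim M_\al>m$ and $Y\subset K^r$ is finite, there is
$u\in\bigoplus_{\be\notin Y}M_\be$ such that $\ad u$ is injective on $M_\al$.
\end{itemize}
If such derivations exist, $M$ is \emph{dispersed}.

\begin{lemma}\label{crit}
Assume {\rm (D1)}, and let $I$ be the set of $x\in M$ with $[x,M_\be]=0$ for all but
finitely many $\be$.

{\rm (a)} $I$ is an ideal. If the $d_i$ are inner, then $I\ne M$.

{\rm (b)} Suppose that, whenever $\dim M_\al>m$, we have $I\cap M_\al=0$ and the
subspaces $M_\al\cap\Cent(X)$, $X\subset M$, satisfy the descending chain condition. Then
{\rm (D2)} holds.
\end{lemma}

\begin{proof}
(a) For $x\in I$ and $y\in M_\gamma$ we have
$[[x,y],M_\be]\subset[x,M_{\be+\gamma}]+[y,[x,M_\be]]$, which vanishes for almost all
$\be$. If $d_i=\ad h_i$ with all $h_i\in I$, then $\Delta$ is finite, contrary to (D1).

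(b) Choose $u\in\bigoplus_{\be\notin Y}M_\be$ so that $V=M_\al\cap\Cent(u)$ is
minimal, and suppose $0\ne x\in V$. Since $x\notin I$, there is a weight
$\be\notin Y$ which does not occur in $u$, and $u'\in M_\be$ with $[u',x]\ne0$. For
$y\in M_\al$ the elements $[u,y]$ and $[u',y]$ have no weight in common. Hence
$M_\al\cap\Cent(u+u')=V\cap\Cent(u')$ is strictly smaller than $V$, a contradiction.
\end{proof}

\begin{lemma}\label{taut}
Let $L$ be a nonabelian Lie $k$-algebra with $Z\subset L'$, and let $H$ be a
finite-dimensional self-centralizing toral subalgebra. Suppose that the $k$-span of the
roots is spanned by a set $\Pi$ of nonzero roots which is connected under the relation
$[L_\al,L_\be]\ne0$. Then $L$ is taut.
\end{lemma}

\begin{proof}
The centre is the common kernel of the roots in $H$. The ideal $L'$ is the sum of the
$L_\al$, $\al\ne0$, and the subspace $\sum_\al[L_\al,L_{-\al}]$ of $H$. In particular it has
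finite codimension. We obtain a frame by taking a basis of $H$, nonzero root vectors for a
basis of the span of the roots chosen among the roots, and the factors of finitely many
brackets which span $H\cap L'$.

Let $(\chi,\chi')\in P(L)$. For $h\in H$ we have $[\chi h,H]=\chi'[h,H]=0$, so $\chi$
preserves $H/Z$. For $x\in L_\al$ with $\al\ne0$ we get
$\chi'(\al(h)x)=[\chi h,x]=\al(\chi h)x$. Thus $\chi'$ acts on $L_\al$ by a scalar
$c_\al\in k$, and $\al(\chi h)=c_\al\al(h)$. For $x\in L_\al$ and $y\in L_\be$ we have
$c_\al[x,y]=\chi'[x,y]=c_\be[x,y]$. Hence $c_\al$ takes a single value $c$ on $\Pi$.
It follows that $\chi=c$ on $H/Z$, and then that $c_\al=c$ for all $\al\neq0$. Therefore
$P(L)=k$.
\end{proof}

\begin{proposition}\label{ex}
The following Lie algebras are dispersed and taut:
\begin{enumerate}[\rm (a)]
\item $\g_k(A)$, for $A$ indecomposable and not of finite type;
\item infinite-dimensional finitely generated central simple Lie $k$-algebras with a
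finite-dimensional toral subalgebra whose weight spaces are finite-dimensional;
\item the algebras of Cartan type, the Witt algebra and the Virasoro algebra over $k$;
\item complex loop algebras;
\item complex EALAs of positive nullity.
\end{enumerate}
\end{proposition}

\begin{proof}
Except in (d), the $d_i$ are given by a basis of a toral subalgebra.

(a) Lemma~\ref{taut} applies to the simple roots, by (K2). This part of the argument is
also valid in finite type. If the ideal $I$ contained $\g'$, almost all root spaces would
commute with all $e_i$ and $f_i$, contrary to (K1). So $I\subset\cc\subset\h$ by (K2),
and Lemma~\ref{crit} applies with $m=\dim\h$.

(b) Here $I=0$, so Lemma~\ref{crit} applies with $m=0$. By the Jacobi identity, a finite
generating tuple is a frame. For a perfect centreless Lie algebra $L$ the ring $P(L)$ is the
centroid, which here is $k$.

(c) The Witt algebra falls under (b). For the Virasoro algebra (D2) is empty with
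$m=2$, and Lemma~\ref{taut} applies. Let $L\subset\Der k[x_1,\dots,x_N]$ be of Cartan
type. It is taut as in (b). It contains an ad-diagonalizable element with infinitely many
eigenvalues. In types $W$ and $K$ take the grading element. In types $S$ and $H$ take
$x_1\partial_1-x_2\partial_2$, with eigenvectors $x_1^j\partial_2$, where in type $H$ the
coordinates $x_1,x_2$ are a conjugate pair. By simplicity $I=0$.

The centralizer of a set of polynomial vector fields is the solution space of a system of linear
differential equations with polynomial coefficients. It is therefore determined by the
submodule of all equations it satisfies, inside a free module of rank $N$ over the Weyl algebra.
The Weyl algebra is noetherian. So centralizers satisfy the descending chain condition,
and Lemma~\ref{crit} applies.

(d) As in (b) there is a frame, and $P(L)=\C[t^{\pm1}]$. The units of this ring are
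monomials, so $K(L)=\C$ and $L$ is taut. The derivative is definable in $P(L)$. Indeed,
$g=f'$ if and only if for each $\la\in\C^\times$ there is $\mu\in\C$ such that $(t-\la)^2$
divides $f-\mu-(t-\la)g$. If the $b_j$ form a basis of $L$ over $P(L)$ with $b_j$ of
degree $n_j$, the degree derivation is
\[
\sum_jf_jb_j\longmapsto\sum_j(e\,tf_j'+n_jf_j)\,b_j .
\]
It is thus definable. It disperses $L$, since the multiplicities are bounded.

(e) By (E1), condition (D1) holds and (D2) is empty for large $m$. We have
$Z(E)\subset E_c\subset E'$. Let $\al,\be\in\Psi\an$ with $(\al|\be)\ne0$. The space
$[E_\al,E_{-\al}]$ is spanned by the element of $H$ dual to $\al$, which acts
nontrivially on $E_\be$. So $E_\be$ has a nonzero bracket with $E_\al$ or with $E_{-\al}$.
Hence Lemma~\ref{taut} applies to $\Pi=\Psi\an$.
\end{proof}

\section{Coding finite sets}\label{sec:code}

In this section and the next we fix $r$, $m$ and formulas with a tuple of parameters
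$p$, intended to define $d_1,\dots,d_r$. All formulas constructed below depend only on these
choices. We call $p$ \emph{dispersing} if it defines derivations which disperse $M$ with
bound $m$. For the rest of this section $p$ is dispersing.

\subsection{Finite sets of scalars}\label{fs}
We have $M^\al=\bigoplus_{\be\ne\al}M_\be$. Hence the component $x_\al$ of $x\in M$ is
the unique $y\in M_\al$ with $x-y\in M^\al$. Thus $x_\al$ and
$\supp x=\{\al:x_\al\ne0\}$ are first-order definable from $p$. For $x\in M$ and
$y=(y^1,\dots,y^a)\in M^a$ put
\begin{equation}\label{X}
X(x;y)=\{\la\in K^a:\ \exists\,\al\in\supp x\ \text{ with }\ y^i_\al=\la_ix_\al
\text{ for all }i\}.
\end{equation}
This set has at most $|\supp x|$ elements. Conversely, let a finite subset of $K^a$ be
given. As $\Delta$ is infinite, we can attach to its members $\la$ nonzero vectors
$x^{(\la)}$ of distinct weights. Take $x=\sum x^{(\la)}$ and $y^i=\sum\la_ix^{(\la)}$. This
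shows that the sets \eqref{X} are exactly the finite subsets of $K^a$.

\begin{lemma}\label{code}
There is a first-order formula which assigns to each tuple in $M$ of a certain fixed length a
finitely supported function $K\to M$, in such a way that every finitely supported function
occurs.
\end{lemma}

\begin{proof}
The tuple consists of elements $u,z,w^1,\dots,w^m$ and of the data which describe, as in
\ref{fs}, two finite sets
\[
B\subset K\times K^r\times K^r,\qquad B'\subset K\times K^r\times K^m .
\]
For $j\in K$ and $\al\in K^r$ consider the following equations for $y\in M_\al$:
\begin{equation}\label{sys}
\begin{aligned}
[u_\be,y]&=z_{\al+\be}&&\text{for all $\be$ with }(j,\al,\be)\in B,\\
y&=\textstyle\sum_i\la_iw^i_\al&&\text{for all $\la$ with }(j,\al,\la)\in B'.
\end{aligned}
\end{equation}
If there is at least one equation and exactly one solution, let $y(j,\al)$ be that
solution. Otherwise put $y(j,\al)=0$. Only finitely many $y(j,\al)$ are nonzero. Let $y(j)$
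be the element whose $\al$-component is $y(j,\al)$ for every $\al$. This is a first-order
definition of a finitely supported function.

Now let $f\colon K\to M$ be finitely supported, and let $J$ be the finite set of pairs
$(j,\al)$ with $f(j)_\al\ne0$. We treat its members in two ways.

\emph{Case $\dim M_\al\le m$.} Choose the $w^i$ so that $w^1_\al,\dots,w^m_\al$ span
$M_\al$ for each of the finitely many $\al$ in question. For each pair $(j,\al)$ put into $B'$
one triple $(j,\al,\la)$ with $f(j)_\al=\sum\la_iw^i_\al$.

\emph{Case $\dim M_\al>m$.} List these pairs as $(j_\nu,\al_\nu)$. By (D2) we can choose
successively $u^\nu\in M$ such that $\ad u^\nu$ is injective on $M_{\al_\nu}$ and, with
$B_\nu=\supp u^\nu$,
\[
B_\nu\cap B_\mu=\emptyset=(\al_\nu+B_\nu)\cap(\al_\mu+B_\mu)\qquad\text{for }\mu<\nu .
\]
Indeed, only finitely many weights are forbidden at each step. Put
\[
u=\sum_\nu u^\nu,\qquad z=\sum_\nu\,[u^\nu,f(j_\nu)_{\al_\nu}],\qquad
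B=\bigcup_\nu\,\{(j_\nu,\al_\nu)\}\times B_\nu .
\]
By the two disjointness conditions, the system \eqref{sys} for $(j_\nu,\al_\nu)$ is the
equation $[u^\nu,y]=[u^\nu,f(j_\nu)_{\al_\nu}]$ written in components. It is not empty, and its
only solution is $f(j_\nu)_{\al_\nu}$.

In both cases $y(j,\al)=f(j)_\al$. For pairs outside $J$ there are no equations. Hence
$y=f$.
\end{proof}

\begin{corollary}\label{rich}
To every wso formula $\sigma$ without free set variables one can effectively attach a
first-order formula $\sigma^*(p)$ which is equivalent to $\sigma$ in $(K,M)$ whenever $p$ is
dispersing.
\end{corollary}

\begin{proof}
The field $K$ is infinite because $\Delta$ is. So the finite subsets of $K^a\times M^b$ are exactly
the sets
\[
\{(\la,f_1(j),\dots,f_b(j)):(j,\la)\in X\},
\]
where $X\subset K\times K^a$ is finite and the $f_i\colon K\to M$ are finitely supported.
By \ref{fs} and Lemma~\ref{code}, each quantifier over such sets can be replaced by a
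block of quantifiers over $M$.
\end{proof}

\section{Finiteness of supports in small algebras}

The condition that every element be a \emph{finite} sum of weight vectors is not
first-order. We show that in small algebras it follows from conditions which are.

\subsection{The axioms}\label{ax}
Let $\tau(p)$ be the conjunction of the following first-order statements.
\begin{itemize}
\item[(T1)] The $d_i$ are $K$-linear derivations, and $M=M_\al\oplus M^\al$ for all
$\al\in K^r$.
\end{itemize}
This gives a meaning to $x_\al$, to $\supp x$ and to the sets \eqref{X}, although these sets
may now be infinite.
\begin{itemize}
\item[(T2)] Only $0$ has empty support. The union of two supports is a support. Moreover
$\supp[x,y]\subset\supp x+\supp y$.
\item[(T3)] For all $i$ and $\la\in K$, the map $d_i-\la$ is surjective if it is injective.
\item[(T4)] Let $x\in M$ and $S=\supp x\cup\{0\}$. Then there are $\delta\in\Delta$ and a
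set $X\subset K^r\times K^r$ of the form \eqref{X} whose fibres
$X_\gamma=\{\be:(\gamma,\be)\in X\}$ have these properties:
\begin{itemize}
\item $S\subset X_\gamma$ and $\delta\notin X_\gamma$ for all $\gamma\in S$;
\item for distinct $\gamma,\gamma'\in S$, either $X_\gamma+S\subset X_{\gamma'}$ or
$X_{\gamma'}+S\subset X_\gamma$.
\end{itemize}
\item[(T5)] If $\dim M_\al>m$ and $x\in M$, there is $u$ with
$\supp u\cap\supp x=\emptyset$ such that $\ad u$ is injective on $M_\al$.
\end{itemize}

\begin{proposition}\label{small}
Every dispersing tuple satisfies $\tau$. If $M$ is small over $K$, then every tuple satisfying
$\tau$ is dispersing.
\end{proposition}

\begin{proof}
Write $jS=S+\dots+S$ with $j$ summands. These sets increase with $j$, since $0\in S$. For a
dispersing tuple only (T4) needs a comment. If $S=\{\gamma_1,\dots,\gamma_N\}$, take
$X_{\gamma_j}=jS$ and any $\delta\in\Delta\setminus NS$.

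Conversely, assume $\tau(p)$. We proceed in three steps.

(I) \emph{If $M$ is finitely generated, all supports are finite.} Suppose not. By (T2) there is
an element $x$ whose support is infinite and contains the supports of a finite set of generators.
Take $S$, $\delta$ and $X$ as in (T4). By (T2) and the linearity of the projections, the support of
any element of $M$ lies in some $jS$. A nonzero element of $M_\delta$ has support $\{\delta\}$,
so $\delta\in jS$ for some $j\geq1$.

Choose $j$ distinct elements of $S$. A finite tournament has a directed path through all its
vertices. We can therefore number these elements $\gamma_1,\dots,\gamma_j$ so that
$X_{\gamma_i}+S\subset X_{\gamma_{i+1}}$ for $i<j$. Then $\delta\in jS\subset X_{\gamma_j}$,
contrary to (T4).

(II) \emph{If $\dim_KM<|K|$, all supports are finite.} We use Amitsur's argument \cite{Am}. By
(I) we may assume that $\dim M$ is infinite. Fix $x\in M$ and $i$. The map $d_i$ has at most
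$\dim M$ eigenvalues. By (T3), $d_i-\la$ is therefore bijective for $|K|$ values of $\la$. The
corresponding family of vectors $(d_i-\la)^{-1}x$ is linearly dependent. Clearing denominators
gives $q_i(d_i)x=0$ for a nonzero polynomial $q_i$.

Since $(d_i-\al_i)M\subset M^\al$, we have $(q_i(d_i)x)_\al=q_i(\al_i)x_\al$. So every
$\al\in\supp x$ satisfies $q_i(\al_i)=0$ for all $i$, and $\supp x$ is finite.

(III) \emph{If all supports are finite, $p$ is dispersing.} The element $x-\sum_\al x_\al$
has empty support, so it vanishes. Thus $M=\bigoplus M_\al$. Every finite subset of $\Delta$ is a
support. Hence (T4) shows that $\Delta$ is infinite, and (T5) gives (D2).
\end{proof}

\section{The classification theorems}

We can now put the pieces together.

\begin{theorem}[Transfer]\label{transfer}
Let $L$ be a dispersed and taut Lie $k$-algebra. To every wso sentence $\sigma$ one can
effectively attach a sentence $\sigma'$ of the language of Lie rings, so that the following hold.
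\begin{enumerate}[\rm (a)]
\item If $(k,L)\models\sigma$, then $L\models\sigma'$.
\item Let $M$ be a small Lie $F$-algebra with $M\models\sigma'$. Then
Proposition~{\rm\ref{ring}(b)} applies to $M$, and $(K,M)\models\sigma$ for any $K$-structure
as described there.
\end{enumerate}
Consequently, a small Lie $F$-algebra $M$ is elementarily equivalent to $L$ if and only if its
scalars extend to a field $K$ with $(K,M)\equiv_w(k,L)$.
\end{theorem}

\begin{proof}
Let $\varphi$ be the sentence $\exists p\,\big(\tau(p)\wedge\sigma^*(p)\big)$, and put
$\sigma'=\varphi^\circ$. Part (a) follows from Corollary~\ref{rich} and
Propositions~\ref{small} and \ref{ring}(a).

In (b), Proposition~\ref{ring} gives $(K,M)\models\varphi$. Since $K\supset F$, the algebra $M$
is small over $K$. By Proposition~\ref{small} a witness $p$ for $\varphi$ is dispersing, and
Corollary~\ref{rich} gives $(K,M)\models\sigma$.

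If $M\equiv L$, fix one $K$-structure as in Proposition~\ref{ring}(b), and apply (a) and (b) to
all $\sigma$ true in $(k,L)$. This yields $(K,M)\equiv_w(k,L)$. The converse is clear.
\end{proof}

Note that $\sigma'$ depends on $L$ only through the type $(n,s)$ and the choices made at the
beginning of \S\ref{sec:code}.

\begin{theorem}\label{main}
Let $L_0$ be recursively presented over a finitely generated subfield $k_0\subset k$, and assume
that $L=L_0\ot k$ is dispersed and taut. Let $M$ denote a small Lie algebra over a field $F$.
\begin{enumerate}[\rm (a)]
\item There is a sentence true in the Lie ring $L$ such that every $M$ satisfying it is
isomorphic as an $F$-algebra to $L_0\ot_\iota K$, for some extension $K$ of $F$ and some
embedding $\iota\colon k_0\to K$. If $F$ is uncountable or $k_0=\Q$, then $K$ is algebraic
over $F$.
\item If $k_0=\Q$, then $M\equiv L$ if and only if $M\simeq L_0\ot K$ for an algebraic
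extension $K$ of $F$ with $K\equiv_wk$.
\item The theory of the Lie ring $L$ is undecidable.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Apply Theorem~\ref{transfer} to the sentence of Lemma~\ref{rec}(a). It remains to prove the
last claim. If $F$ is uncountable, or if $M$ is not finitely generated, then
$\dim_FK\le\dim_FM<|F|$. A transcendental element $t\in K$ would give $|F|$ independent
elements $(t-\la)^{-1}$, so $K$ is algebraic.

Now let $k_0=\Q$, and let $M$ be finitely generated. The coordinates of the generators in a $\Q$-basis of
$L_0$ generate an $F$-subalgebra $K_1\subset K$ with $M\subset L_0\ot K_1$. Hence $K_1=K$,
and $K$ is finite over $F$ by the Nullstellensatz.

(b) Necessity follows from Theorem~\ref{transfer} and the proof of (a). Sufficiency is
Lemma~\ref{rec}(b).

(c) The algebra $L$ is itself small and taut. So $(k,L)\models\sigma$ if and only if
$L\models\sigma'$. By \ref{lang}, this reduces the theory of $(\N,+,\cdot)$ to that of $L$.
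\end{proof}

\subsection{Proof of Theorem \ref{thmA}}
By \ref{km} and Proposition~\ref{ex}(a), Theorem~\ref{main} applies to $L_0=\g_\Q(A)$. The
numbers $n,s,r,m$ can be chosen independently of $k$, and the $d_i$ are inner. So the sentence of
Theorem~\ref{main}(a) is the same for all $k$, and it holds in every $\g_k(A)$. This proves (a).

For (b) put $M=\g_{k'}(B)$. This algebra is small over $k'$, and $K(M)=k'$ by
Lemma~\ref{taut}. If $M\equiv\g_k(A)$, then $(k',M)\equiv_w(k,\g_k(A))$ by
Theorem~\ref{transfer}. Hence $k\equiv_wk'$, and $M\simeq\g_{k'}(A)$ by Lemma~\ref{rec}(a). The
converse is Lemma~\ref{rec}(b). The statement on symmetrizable matrices was recalled in \ref{km}.
\qed

\subsection{Proof of Theorem \ref{thmB}}
In case (i) a finite presentation of $L$ is defined over a finitely generated subfield $k_0$. The
centroid of $L$ is a field of countable dimension over $\C$, so it equals $\C$, and
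Proposition~\ref{ex}(b) applies. In case (ii) we take $k_0=\Q$ and use \ref{mathieu} and
Proposition~\ref{ex}(c),(d).

In Theorem~\ref{main}(a) we now have $K=F=\C$. Every embedding $k_0\to\C$ extends to an
automorphism of $\C$, so $M$ is isomorphic to a Galois conjugate of $L$. Conversely, the Galois
conjugates are isomorphic to $L$ as Lie rings. For $k_0=\Q$ they are isomorphic to $L$ as complex Lie
algebras. \qed

\section{The case of extended affine Lie algebras}

An EALA need not be finitely generated, so Theorem~\ref{main} is not available in general.
Theorem~\ref{transfer} still applies.

\subsection{Proof of Theorem \ref{thmC}(a)}
By Proposition~\ref{ex}(e) and Theorem~\ref{transfer} we have $(K,M)\equiv_w(\C,E)$ for an
extension $K$ of $\C$. As in the proof of Theorem~\ref{main}, $K=\C$. In view of (E3) it is enough to
express the following by a wso sentence: \emph{there is an EALA structure whose root system is
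isomorphic to that of $E$ and whose centreless core is a base change of a fixed form of
$E_{cc}$ over a finitely generated field}. We do this in three steps.

\emph{Step 1. The EALA structure.} We quantify over a basis of a subspace $H$, of the same dimension as
in $E$, and over the Gram matrix of a nondegenerate symmetric form on $H$. That $H$ is a toral and
self-centralizing subalgebra is a wso statement. Let $t_\al\in H$ be dual to $\al\in H^*$. An invariant
symmetric extension of the form must make $M_\al$ orthogonal to $M_\be$ for $\al+\be\ne0$, and must
satisfy
\[
[x,y]=(x|y)\,t_\al\qquad(x\in M_\al,\ y\in M_{-\al},\ \al\ne0).
\]
There is thus only one candidate. That it is well defined, symmetric, invariant and nondegenerate
is a wso statement. The core is wso definable, because its elements are the values of finite Lie
expressions. The four axioms in \ref{eala} then involve only finite sequences of brackets, finite
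chains of roots and finite integral combinations of roots. They are therefore wso as well.

\emph{Step 2. The root system.} Identify the group generated by the roots of $E$ with $\Z^N$. By (E1),
$\Psi$ and $\Psi\an$ become recursive subsets of $\Z^N$. We assert that there are
$\Z$-independent $\be_1,\dots,\be_N\in H^*$ such that $\xi\mapsto\sum\xi_i\be_i$ maps these two
subsets onto the roots and the non-isotropic roots of $(M,H)$.

\emph{Step 3. The centreless core.} By (E2), $E_{cc}$ is generated by finitely many elements of
$\mathfrak s\ot\C[z_1^{\pm1},\dots,z_n^{\pm1}]$ or of $\mathfrak{gl}_l(\C_q)$. Use the standard basis of this
ambient algebra, formed with a Chevalley basis of $\mathfrak s$ in the first case. Let $k_0$ be generated
by the coordinates of these elements and, in the second case, by the entries of $q$. The
$k_0$-subalgebra $L_0$ which they generate has solvable word problem, and $E_{cc}=L_0\ot\C$. We
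assert the sentence of Lemma~\ref{rec}(a) for the wso definable quotient $M_c/Z(M_c)$. Over $\C$ it
says that this quotient is a Galois conjugate of $E_{cc}$. \qed

\subsection{Proof of Theorem \ref{thmC}(b)}
We use a topological zero-one law, as Osin does for finitely generated groups in \cite{Os}. For a
point $v$ of the unit sphere $S^{n-1}\subset\R^n$ put, in the notation of \ref{tor},
\[
\Lambda_v=\{\xi\in\Z^n:\langle v,\xi\rangle>0\},\qquad
D_v=\mathcal S^0\oplus\textstyle\bigoplus_{\xi\in\Lambda_v}\mathcal S^\xi .
\]
Since $\Lambda_v$ is closed under addition, $D_v$ is a subalgebra. Let $E_v(k)=E(D_v)$, so that
$E_v(k)=E_v(\Q)\ot k$. The set $\Lambda_v$ determines $v$, and $\GL_n(\Z)$ acts on the sphere by
homeomorphisms through the rule $\Lambda_{gv}=g\Lambda_v$. The substitution $t^\xi\mapsto t^{g\xi}$
induces an isomorphism $E_v(k)\simeq E_{gv}(k)$.

\emph{Step 1. For every sentence $\varphi$, the set $U_\varphi=\{v:E_v(\C)\models\varphi\}$ is Borel.}
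Let $k$ be a countable algebraically closed field of infinite transcendence degree. The isomorphisms
between finitely generated subfields of $k$ and of $\C$ form a back-and-forth system. Tensoring them
with $E_v(\Q)$ shows that $E_v(k)\equiv E_v(\C)$.

Consider the countable Lie ring $E(\mathcal S)=(\lsl_2\ot R)\oplus C\oplus\mathcal S$ over $k$. The algebra
$E_v(k)$ is the quotient of its subalgebra $(\lsl_2\ot R)\oplus C\oplus D_v$ by the annihilator of $D_v$
in $C$. For a fixed element of $E(\mathcal S)$, membership in either of these two subspaces is a Borel
condition on $v$. The claim follows by induction on formulas with parameters in $E(\mathcal S)$, since
quantifiers give countable unions and intersections.

\emph{Step 2. The theory of $E_v(\C)$ is constant on a comeagre set.} For $n\ge2$ the rational
directions form a single dense orbit of $\GL_n(\Z)$. Hence every invariant Borel set is meagre or
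comeagre \cite[8.46]{Ke}. This applies to each of the countably many sets $U_\varphi$. Let $U$ be the
intersection of the comeagre ones. The algebras $E_v(\C)$, $v\in U$, are elementarily equivalent, and $U$
has the cardinality of the continuum.

\emph{Step 3. Each isomorphism class contains only countably many $v$.} Suppose that $E_v(\C)$ and
$E_w(\C)$ are isomorphic as Lie rings. By Propositions~\ref{ex}(e) and \ref{ring}(c) there is a semilinear
isomorphism between them. Since $E_w(\C)$ is defined over $\Q$, there is then a $\C$-linear one. By (E3)
we may assume that it matches the subalgebras $H$, and it then also matches the cores and the isotropic
roots.

It thus induces some $g\in\GL_n(\Z)$ which matches the weights of the centres of the cores. Since
$\dim\mathcal S^\xi=n-1>0$ for $\xi\ne0$, these sets of weights are $\{0\}\cup-\Lambda_v$ and
$\{0\}\cup-\Lambda_w$. Hence $w=gv$.

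By Steps 2 and 3, the set $U$ meets continuum many isomorphism classes. \qed

\begin{remarks}
(a) Algebraic independence over $\Q$ is a wso property. Together with the back-and-forth system used
above, this shows that two algebraically closed fields of characteristic $0$ are wso equivalent if and only
if their transcendence degrees are equal or both infinite. Over such fields Theorem~\ref{thmA}(b) is
therefore completely explicit for symmetrizable matrices. The same condition appears for untwisted loop
groups in \cite{MP}.

(b) For matrices which are not symmetrizable, Theorem~\ref{thmA}(b) reduces elementary equivalence to
isomorphism. We do not address the isomorphism problem for these algebras.

(c) Our results on Kac--Moody algebras are confined to characteristic $0$. In positive characteristic
$\h$ has only finitely many weights, so it does not satisfy (D1).
\end{remarks}

\end{document}
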